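\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sC}{\mathscr{C}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the robust multiplicity theorem for a
heterogeneous diffusive predator-prey model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of L\'opez-G\'omez and
Mu\~noz-Hern\'andez: when the saturation is large, a spatially heterogeneous
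predator-prey model has at least two coexistence states in a range of
parameters where the prey-free state is linearly stable. We continue the
solutions with respect to the total prey population, so that the prey growth
rate becomes a continuous function on a connected set. One estimate on one
sphere, and the intermediate value theorem, then give the multiplicity. No
bifurcation theorem, index computation or analysis of a limiting nonlinear
problem is needed. All the assertions of the theorem are recovered, with no
assumption on the geometry of the zero set of the saturation coefficient.
\end{abstract}

\section{Introduction}

This paper is concerned with the coexistence states, that is, the solutions
with $u\gneq0$ and $v\gneq0$, of the predator-prey model
\begin{equation}
\label{1.1}
\left\{
\begin{array}{ll}
\fL_1u=\lambda u-a(x)u^2-b(x)\dfrac{uv}{1+\gamma m(x)u}
&\quad\hbox{in }\Omega,\\[10pt]
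\fL_2v=\mu v-d(x)v^2+c(x)\dfrac{uv}{1+\gamma m(x)u}
&\quad\hbox{in }\Omega,\\[10pt]
\fB_1u=\fB_2v=0&\quad\hbox{on }\partial\Omega.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain of class $\mathcal C^2$ and, for
$\kappa=1,2$, the operator
\[
\fL_\kappa=-\operatorname{div}(A_\kappa\nabla)
+\langle b_\kappa,\nabla\rangle+c_\kappa
\]
is uniformly elliptic, with $A_\kappa$ symmetric and of class $W^{1,\infty}$,
and with $b_\kappa$ and $c_\kappa$ bounded and measurable. The boundary splits
into two disjoint open and closed parts, $\Gamma_0^\kappa$ and
$\Gamma_1^\kappa$, and
\[
\fB_\kappa z=z\quad\hbox{on }\Gamma_0^\kappa,\qquad
\fB_\kappa z=\langle\nabla z,A_\kappa n\rangle+\beta_\kappa z
\quad\hbox{on }\Gamma_1^\kappa,
\]
where $n$ is the outward unit normal and
$\beta_\kappa\in\mathcal C(\Gamma_1^\kappa)$ may change sign. The coefficients
$a,b,c,d,m$ are continuous on $\bar\Omega$, where $a,d>0$ and $b,c,m\gneq0$.
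The parameters $\lambda,\mu\in\R$ are the growth rates of the prey $u$ and the
predator $v$, and $\gamma>0$ measures the saturation.

The prototypes of \eqref{1.1} with constant coefficients go back to Blat and
Brown \cite{BB86} and to Casal, Eilbeck and L\'opez-G\'omez \cite{CELG}. For
these, Du and Lou obtained exact multiplicity results \cite{DL97} and
$S$-shaped bifurcation diagrams \cite{DL98} when the saturation is large. The
general model is due to L\'opez-G\'omez and Mu\~noz-Hern\'andez \cite{LGMH21},
who studied it for large $\gamma$ in \cite{LGMH24} (see also \cite{LGMH23}).
Later, with Kuto \cite{KLGMH}, they showed that a one-dimensional prototype can
have arbitrarily many coexistence states. As in \cite{LGMH24}, we put
$w=\gamma u$ and $\e=1/\gamma$, which turns \eqref{1.1} into
\begin{equation}
\label{1.2}
\left\{
\begin{array}{ll}
\fL_1w=\lambda w-\e aw^2-b\dfrac{wv}{1+mw}&\quad\hbox{in }\Omega,\\[10pt]
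\fL_2v=\mu v-dv^2+\e c\dfrac{wv}{1+mw}&\quad\hbox{in }\Omega,\\[10pt]
\fB_1w=\fB_2v=0&\quad\hbox{on }\partial\Omega.
\end{array}
\right.
\end{equation}

Let $\sigma_\kappa[V]$ be the principal eigenvalue of $\fL_\kappa+V$ under the
boundary operator $\fB_\kappa$. We fix $\mu>\sigma_2[0]$ once and for all, and
denote by $\theta$ the positive solution of $\fL_2v=\mu v-dv^2$, $\fB_2v=0$.
The relevant values of $\lambda$ lie between
\begin{equation}
\label{1.3}
\varphi_0(\mu):=\sigma_1[\chi b\theta]\qquad\hbox{and}\qquad
\Phi(\mu):=\sigma_1[b\theta],
\end{equation}
where $\chi$ is the characteristic function of $m^{-1}(0)$. We assume that
$bm\gneq0$, since otherwise these two numbers coincide.

The main theorem of \cite{LGMH24}, its Theorem 5.1, describes the component of
coexistence states of \eqref{1.2} that emanates from $(0,\theta)$ at
$\lambda=\Phi(\mu)$. Given $\lambda^*\in(\varphi_0(\mu),\Phi(\mu))$, if $\e$ is
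small, this component starts as an analytic curve parameterized by $\lambda$,
reaches values of $\lambda$ below $\lambda^*$, and extends to
$\lambda=+\infty$. Moreover, there are at least two coexistence states for each
$\lambda\in[\lambda^*,\Phi(\mu))$. Our aim is to prove this result, restated
below as Theorem \ref{th5.1}, in a simpler way.

The proof in \cite{LGMH24} perturbs from $\e=0$. It constructs a component of
the limiting problem by local and unilateral global bifurcation theory. It then
shows that the limiting solutions are unique and non-degenerate near both ends
of $(\varphi_0(\mu),\Phi(\mu))$, by exchange of stability, a spectral analysis
at infinity and a degree count. Finally, it encloses that component in an
isolating neighborhood, which the perturbed component has to cross. A variant,
also given in \cite{LGMH24}, combines the same neighborhood with the fixed
point index in cones. We know of no other proof in this generality.

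None of those steps is needed here. After eliminating $v$, the first equation
of \eqref{1.2} says that $(\lambda,w)$ is a principal eigenpair for a potential
that depends on $w$ but not on $\lambda$. Hence \eqref{1.2} takes the form
\begin{equation}
\label{1.4}
w=s\,T_\e(w),\qquad\lambda=\Lambda_\e(w),
\end{equation}
where $s=\int_\Omega w$ and $T_\e$ is compact. At $s=0$ the first equation is
just $w=0$. So the implicit function theorem and the Leray--Schauder
continuation theorem apply directly, and give an unbounded connected set of
solutions through $w=0$. On this set, $\Lambda_\e$ equals $\Phi(\mu)$ at $w=0$,
is close to $\varphi_0(\mu)$ on the sphere $\|w\|_\infty=\e^{-1/2}$, and tends
to $+\infty$ with $\|w\|_\infty$. It therefore takes every value in
$[\lambda^*,\Phi(\mu))$ on both sides of the sphere.

Several of the ingredients have precedents. The elimination of one species
through its logistic equation is the decoupling method of Blat and Brown
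\cite{BB84,BB86}. Dividing by the amplitude before applying the implicit
function theorem is the idea behind the theorem of Crandall and Rabinowitz
\cite{CR71}. Berestycki and Safsten \cite{BS} write the predator as a multiple
of a normalized principal eigenfunction, in order to obtain one coexistence
state of a different model by degree theory. The separation of the solutions
into two sizes for large saturation appears, for constant coefficients, in
\cite{DL97}. Lastly, our a priori bound is that of \cite[Lemma 5.1]{LGMH24},
and our compactness argument is a relative of the one used for $\e=0$ in
\cite[Lemma 4.2]{LGMH24}. Both are proved below, and no result of \cite{LGMH24}
is invoked.

The paper is arranged as follows. Section \ref{sec2} recalls three classical
theorems and derives two lemmas on scalar equations. Section \ref{sec3} obtains
\eqref{1.4} and constructs the component. Section \ref{sec4} proves the
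estimate on the sphere, and Section \ref{sec5} deduces the multiplicity
theorem. Section \ref{sec6} illustrates the argument in a case where
$\Lambda_\e$ is explicit.

\section{Preliminaries}
\label{sec2}

We write $\|\cdot\|$ for the norm of $L^\infty(\Omega)$, and $f\gneq0$ when
$f\geq0$ and $f\neq0$. Fix $p\in(N,\infty)$ and set
\[
W_\kappa:=\{z\in W^{2,p}(\Omega):\fB_\kappa z=0\},\qquad\kappa=1,2.
\]
These spaces are compactly embedded in $\mathcal C^1(\bar\Omega)$. Coexistence
states are regarded as points $(\lambda,w,v)\in\R\times W_1\times W_2$; by
elliptic regularity, the choice of $p$ is immaterial. For $z\in W_\kappa$, the
notation $z\gg0$ means that $z>0$ in $\Omega\cup\Gamma_1^\kappa$ and
$\partial z/\partial n<0$ on $\Gamma_0^\kappa$. Such functions form an open
subset of $W_\kappa$.

The linear theory that we use, which is also the framework of \cite{LGMH24},
can be found in Chapters 5, 7 and 8 of \cite{LG13}. In this generality, Part
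(b) of the next theorem is due to Cano-Casanova and L\'opez-G\'omez
\cite{CCLG}, and Part (c) to Amann and L\'opez-G\'omez \cite{ALG}.

\begin{theorem}
\label{th2.1}
Let $\kappa\in\{1,2\}$ and $V,\tilde V\in L^\infty(\Omega)$.
\begin{enumerate}
\item[\rm(a)] The operator $\fL_\kappa+V$ on $W_\kappa$ has exactly one
eigenvalue, $\sigma_\kappa[V]$, with an eigenfunction $z\gneq0$. Its eigenspace
is spanned by a function $z\gg0$.
\item[\rm(b)] If $V\lneq\tilde V$, then
$\sigma_\kappa[V]<\sigma_\kappa[\tilde V]$. Consequently,
$|\sigma_\kappa[V]-\sigma_\kappa[\tilde V]|\leq\|V-\tilde V\|$ for all $V$ and
$\tilde V$.
\item[\rm(c)] One has $\sigma_\kappa[V]>0$ if and only if some $h\in W_\kappa$
satisfies $h\gneq0$ and $(\fL_\kappa+V)h\gneq0$. In that case,
$\fL_\kappa+V:W_\kappa\to L^p(\Omega)$ is an isomorphism with order preserving
inverse.
\end{enumerate}
\end{theorem}

For the logistic equation we refer to Fraile et al.\ \cite[Th. 3.5]{FKLGM} and
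to Daners and L\'opez-G\'omez \cite[Th. 1.1]{DLG}.

\begin{theorem}
\label{th2.2}
Let $V\in L^\infty(\Omega)$, $\varrho\in\R$, and let
$\xi\in\mathcal C(\bar\Omega)$ be positive on $\bar\Omega$. The equation
$(\fL_\kappa+V)z=\varrho z-\xi z^2$ has a solution $z\gneq0$ in $W_\kappa$ if
and only if $\varrho>\sigma_\kappa[V]$. This solution is unique, and $z\gg0$.
\end{theorem}

We denote this solution by $\bar z=\theta_{[\fL_\kappa+V,\varrho,\xi]}$, and
put $\bar z=0$ when $\varrho\leq\sigma_\kappa[V]$. For $z\in W_\kappa$ with
$z\geq0$,
\begin{equation}
\label{2.1}
(\fL_\kappa+V)z\leq\varrho z-\xi z^2\quad\Longrightarrow\quad
z\leq\theta_{[\fL_\kappa+V,\varrho,\xi]}.
\end{equation}
Indeed, $(\fL_\kappa+V-\varrho+\xi(\bar z+z))(\bar z-z)\geq0$, and Theorem
\ref{th2.1}(c) applies when $z\neq0$, because then
$\sigma_\kappa[V-\varrho+\xi(\bar z+z)]>\sigma_\kappa[V-\varrho+\xi\bar z]
\geq0$. By \eqref{2.1}, $\theta_{[\fL_\kappa+V,\varrho,\xi]}$ is non-decreasing
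in $\varrho$ and non-increasing in $V$.

Degree theory enters only through the continuation theorem of Leray and
Schauder \cite{LS}, in the form given by Rabinowitz \cite[Th. 3.2]{Rab}.

\begin{theorem}
\label{th2.3}
Let $X$ be a real Banach space, and let $T:X\to X$ be continuous and map
bounded sets to relatively compact sets. Then the connected component of
$(0,0)$ in $\{(s,w)\in[0,\infty)\times X:w=sT(w)\}$ is unbounded.
\end{theorem}

Let $\psi[V]\in W_1$ be the eigenfunction of $\sigma_1[V]$ with
$\int_\Omega\psi[V]=1$, and let $\Theta[V]:=\theta_{[\fL_2+V,\mu,d]}$, so that
$\Theta[0]=\theta$. The next two lemmas, on the dependence on $V$, are of a
standard nature. The implicit function theorem is always used in its analytic
version \cite[\S15]{Dei}.

\begin{lemma}
\label{le2.1}
The map $(\sigma_1,\psi):L^\infty(\Omega)\to\R\times W_1$ is analytic, and
\begin{equation}
\label{2.2}
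D\sigma_1[V]h>0\qquad\hbox{if }h\gneq0.
\end{equation}
The map $\Theta$ is analytic from the open set
$\{V\in L^\infty(\Omega):\sigma_2[V]<\mu\}$ into $W_2$.
\end{lemma}

\begin{proof}
Fix $V$, and put $\psi=\psi[V]$ and $A=\fL_1+V-\sigma_1[V]$, whose principal
eigenvalue is zero. Then
\begin{equation}
\label{2.3}
\hbox{no $y\in W_1$ satisfies $Ay\gneq0$},
\end{equation}
since otherwise $y+k\psi$, with $k$ large, would contradict Theorem
\ref{th2.1}(c). The linearization of the equations $(\fL_1+V-\tau)z=0$,
$\int_\Omega z=1$ at $(\tau,z)=(\sigma_1[V],\psi)$ is
\[
\R\times W_1\ni(t,y)\longmapsto
\Big(Ay-t\psi,\int_\Omega y\Big)\in L^p(\Omega)\times\R.
\]
On its kernel, $t=0$ by \eqref{2.3}, and then $y=0$ by Theorem \ref{th2.1}(a).
As it is a compact perturbation of the isomorphism $(t,y)\mapsto((A+1)y,t)$, it
is invertible. The implicit function theorem gives a solution $(\tau,z)$ that
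depends analytically on the potential near $V$. It still satisfies $z\gg0$, so
it is the principal eigenpair. Differentiating in the direction $h$ yields
\[
A\big(-D\psi[V]h\big)=\big(h-D\sigma_1[V]h\big)\psi,
\]
and \eqref{2.2} follows from \eqref{2.3}.

Similarly, the linearization of $(\fL_2+V-\mu)z+dz^2=0$ at $z=\Theta[V]\gg0$ is
invertible, because $\sigma_2[V-\mu+2dz]>\sigma_2[V-\mu+dz]=0$. The local
analytic solution remains $\gg0$, so it coincides with $\Theta$ by uniqueness.
\end{proof}

\begin{lemma}
\label{le2.2}
If $V_n\to V$ weakly$^*$ in $L^\infty(\Omega)$, then
$\sigma_1[V_n]\to\sigma_1[V]$, and $\psi[V_n]\to\psi[V]$ uniformly. In
particular, $\psi$ maps bounded subsets of $L^\infty(\Omega)$ to relatively
compact subsets of $\mathcal C(\bar\Omega)$.
\end{lemma}

\begin{proof}
The sequences $V_n$ and $\sigma_1[V_n]$ are bounded. The functions
$z_n=\psi[V_n]/\|\psi[V_n]\|$ satisfy
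\[
(\fL_1+k)z_n=(k+\sigma_1[V_n]-V_n)z_n,
\]
where we take $k>-\sigma_1[0]$. So they are bounded in $W_1$, by Theorem
\ref{th2.1}(c). Every subsequence thus has a further subsequence along which
$\sigma_1[V_n]\to\tau$, and $z_n\to z$ weakly in $W_1$ and uniformly. Then
$V_nz_n\to Vz$ weakly in $L^p(\Omega)$, whence $(\fL_1+V)z=\tau z$, with
$z\geq0$ and $\|z\|=1$. By Theorem \ref{th2.1}(a), $\tau=\sigma_1[V]$ and
$\psi[V_n]=z_n/\int_\Omega z_n\to z/\int_\Omega z=\psi[V]$. These limits do not
depend on the subsequence, which proves the first assertion. The second holds
because bounded sequences in $L^\infty(\Omega)$ have weakly$^*$ convergent
subsequences.
\end{proof}

\section{Continuation of coexistence states from the prey-free state}
\label{sec3}

Let $X=\mathcal C(\bar\Omega)$ and $P=\{w\in X:w\geq0\}$. We define
\[
\begin{aligned}
\cV_\e(w)&:=\Theta\Big[-\frac{\e cw}{1+mw}\Big],&\qquad
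Q_\e(w)&:=\e aw+\frac{b\,\cV_\e(w)}{1+mw},\\[4pt]
\Lambda_\e(w)&:=\sigma_1[Q_\e(w)],&\qquad
T_\e(w)&:=\psi[Q_\e(w)].
\end{aligned}
\]
By Lemma \ref{le2.1}, these maps are analytic in $(\e,w)$ on the open subset of
$\R\times X$ where $\min_{\bar\Omega}(1+mw)>0$ and
$\sigma_2[-\e cw/(1+mw)]<\mu$. This set contains $[0,\infty)\times P$, and on
$[0,\infty)\times P$ the monotonicity of $\Theta$ gives
\begin{equation}
\label{3.1}
\theta\leq\cV_\e(w)\leq\Theta\big[-\e\|c\|\,\|w\|\big].
\end{equation}
Hence $Q_\e(w)$ and $\Lambda_\e(w)$ stay bounded as long as $\e\|w\|$ does. At
$w=0$, whatever the value of $\e$,
\[
\cV_\e(0)=\theta,\qquad\Lambda_\e(0)=\Phi(\mu),\qquad
T_\e(0)=\psi[b\theta]=:\psi_0.
\]
In the rest of this section $\e>0$ is arbitrary. We consider the closed subset
of $X$
\[
\sS_\e:=\Big\{w\in P:\ w=\Big(\int_\Omega w\Big)T_\e(w)\Big\}.
\]

\begin{lemma}
\label{le3.1}
The map $J_\e(w):=(\Lambda_\e(w),w,\cV_\e(w))$ is a homeomorphism from
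$\sS_\e\setminus\{0\}$ onto the set of coexistence states of \eqref{1.2}.
Moreover, for every $\ell\in\R$,
\begin{equation}
\label{3.2}
w\leq\theta_{[\fL_1,\ell,\e a]}\qquad
\hbox{if }w\in\sS_\e\hbox{ and }\Lambda_\e(w)\leq\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $w,v\gneq0$. By Theorem \ref{th2.2}, the second equation of \eqref{1.2}
means that $v=\cV_\e(w)$. The first one then reads
$(\fL_1+Q_\e(w))w=\lambda w$. By Theorem \ref{th2.1}(a), this means that
$\lambda=\Lambda_\e(w)$ and $w\in\sS_\e$. The equation defining $\sS_\e$ shows
that $\sS_\e$ is continuously included in $W_1$. So $J_\e$ is continuous, and
its inverse is a projection. Finally, \eqref{3.2} follows from \eqref{2.1},
since $\fL_1w\leq\ell w-\e aw^2$.
\end{proof}

\begin{theorem}
\label{th3.1}
Let $\sK_\e$ be the connected component of $0$ in $\sS_\e$.
\begin{enumerate}
\item[\rm(a)] $\sK_\e$ is unbounded. On $\sK_\e$, the function $\Lambda_\e$ is
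unbounded above and attains its minimum.
\item[\rm(b)] There is an analytic $W_1$-valued map $\omega$, defined near
$0\in\R$, with $\omega(0)=0$, $\omega'(0)=\psi_0$ and
$\int_\Omega\omega(s)=s$, such that, for each small $\delta>0$, one has
$\sS_\e\cap U_\delta=\omega([0,\delta))$ for some open neighborhood $U_\delta$
of $0$ in $X$.
\item[\rm(c)] $\sC_\e^+:=J_\e(\sK_\e\setminus\{0\})$ is a connected component
of the set of coexistence states of \eqref{1.2}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{3.1} and Lemma \ref{le2.2}, Theorem \ref{th2.3} applies to
$T(w)=T_\e(|w|)$. Since $T(w)$ is non-negative and has integral one, the
solutions of $w=sT(w)$ with $s\geq0$ are exactly the pairs $(\int_\Omega w,w)$
with $w\in\sS_\e$. Hence $\sK_\e$ is unbounded. Each set
$\{w\in\sK_\e:\Lambda_\e(w)\leq\ell\}$ is closed, and it is bounded by
\eqref{3.2}. As its points satisfy $w=(\int_\Omega w)T(w)$, it is compact. Both
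claims on $\Lambda_\e$ follow.

(b) The derivative of $w-sT_\e(w)$ with respect to $w$ at $(s,w)=(0,0)$ is the
identity. So the zeros of this map in some open neighborhood
$(-\delta_0,\delta_0)\times U$ of $(0,0)$ form the graph of an analytic map
$\omega:(-\delta_0,\delta_0)\to U$. The identity $\omega(s)=sT_\e(\omega(s))$
shows that $\omega$ is analytic into $W_1$, that $\omega'(0)=\psi_0$, that
$\int_\Omega\omega(s)=s$, and that $\omega(s)\in\sS_\e$ for $s\geq0$. For
$\delta\leq\delta_0$ we can take
$U_\delta=\{w\in U:|\int_\Omega w|<\delta\}$.

(c) Suppose that $\sK_\e\setminus\{0\}$ is the disjoint union of two relatively
open sets $E$ and $F$. One of them, say $E$, contains the arc
$\omega((0,\delta))$. Then $\sK_\e$ is the disjoint union of the relatively
open sets $E\cup(\sK_\e\cap U_\delta)$ and $F$, so $F=\emptyset$. Thus
$\sK_\e\setminus\{0\}$ is connected. It is a component of
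$\sS_\e\setminus\{0\}$, because every connected subset of $\sS_\e$ that meets
$\sK_\e$ lies in $\sK_\e$. Now apply Lemma \ref{le3.1}.
\end{proof}

\section{The coexistence states of intermediate size}
\label{sec4}

When $\|w\|$ is large but $\e\|w\|$ is small, the predator is saturated
wherever $m>0$, while the terms of \eqref{1.2} that carry the factor $\e$ are
still negligible. This determines $\lambda$ in the limit.

\begin{theorem}
\label{th4.1}
Let $\e_n>0$ and $w_n\in\sS_{\e_n}$ satisfy $\|w_n\|\to\infty$ and
$\e_n\|w_n\|\to0$. Then $\Lambda_{\e_n}(w_n)\to\varphi_0(\mu)$.
\end{theorem}

\begin{proof}
By \eqref{3.1}, the potentials $q_n=Q_{\e_n}(w_n)$ are bounded in
$L^\infty(\Omega)$. In view of Lemma \ref{le2.2} and \eqref{1.3}, it suffices
to show that every weakly$^*$ convergent subsequence has the limit
$\chi b\theta$.

Suppose then that $q_n\to q$ weakly$^*$. By Lemma \ref{le2.2},
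\[
\frac{w_n}{\|w_n\|}=\frac{\psi[q_n]}{\|\psi[q_n]\|}\longrightarrow
\frac{\psi[q]}{\|\psi[q]\|}\qquad\hbox{uniformly},
\]
and the limit is positive in $\Omega$. So $w_n\to+\infty$, and
$1/(1+mw_n)\to\chi$, at every point of $\Omega$. On the other hand,
$\e_n\|w_n\|\to0$ implies that $\e_naw_n\to0$ and, by the continuity of
$\Theta$, that $\cV_{\e_n}(w_n)\to\theta$, both uniformly. Therefore
$q_n\to\chi b\theta$ pointwise in $\Omega$, and $q=\chi b\theta$ by dominated
convergence.
\end{proof}

\section{The multiplicity result for large saturation}
\label{sec5}

The next result contains Theorem 5.1 of \cite{LGMH24}. The lower bound in Part
(a) involves the function
\[
\varphi_\e(\lambda,\mu):=
\sigma_1\Big[\frac{b\theta}{1+m\theta_{[\fL_1,\lambda,\e a]}}\Big].
\]

\begin{theorem}
\label{th5.1}
For each $\lambda^*\in(\varphi_0(\mu),\Phi(\mu))$ there is $\e_0>0$ such that,
whenever $0<\e<\e_0$, the component $\sC_\e^+$ of coexistence states of
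\eqref{1.2} has the following properties.
\begin{enumerate}
\item[\rm(a)] Its projection on the $\lambda$-axis is an interval
$[\lambda_T,+\infty)$, with $\varphi_\e(\lambda_T,\mu)<\lambda_T<\lambda^*$.
\item[\rm(b)] For each $\lambda\in[\lambda^*,\Phi(\mu))$, it contains two
coexistence states $(\lambda,w_\pm,v_\pm)$ with
\[
\|w_-\|<\e^{-1/2}<\|w_+\|.
\]
\item[\rm(c)] In a neighborhood of $(\Phi(\mu),0,\theta)$, it consists of the
points $(\lambda,w_\lambda,v_\lambda)$ with $\lambda\in I$ and
$\lambda<\Phi(\mu)$. Here $I$ is an open interval containing $\Phi(\mu)$, and
$\lambda\mapsto(w_\lambda,v_\lambda)\in W_1\times W_2$ is analytic on $I$ and
equals $(0,\theta)$ at $\Phi(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\lambda_0\in(\varphi_0(\mu),\lambda^*)$. We claim that there is $\e_0>0$
such that, for $0<\e<\e_0$,
\begin{gather}
\label{5.1}
\Lambda_\e(w)<\lambda_0\qquad\hbox{if }w\in\sS_\e\hbox{ and }\|w\|=\e^{-1/2},\\
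\label{5.2}
D\Lambda_\e(0)\psi_0<0.
\end{gather}
Indeed, the failure of \eqref{5.1} along a sequence $\e_n\downarrow0$ would
contradict Theorem \ref{th4.1}. The left-hand side of \eqref{5.2} is continuous
in $\e\geq0$. Since $\Lambda_0(w)=\sigma_1[b\theta/(1+mw)]$, its value at
$\e=0$ is $-D\sigma_1[b\theta](bm\theta\psi_0)$, which is negative by
\eqref{2.2}. This proves the claim. From now on, $0<\e<\e_0$.

(a) Let $\lambda_T$ be the minimum of $\Lambda_\e$ on $\sK_\e$, attained at
$w_T$. The set $\sK_\e$ is connected and unbounded, and it contains $0$, so it
meets the sphere $\|w\|=\e^{-1/2}$. By \eqref{5.1},
$\lambda_T<\lambda^*<\Lambda_\e(0)$, and in particular $w_T\neq0$. Since
$\sK_\e\setminus\{0\}$ is connected and $\Lambda_\e$ is unbounded above on it,
the projection of $\sC_\e^+$ is $[\lambda_T,+\infty)$. By \eqref{3.1},
\eqref{3.2} and $\e aw_T\gneq0$,
\[
Q_\e(w_T)\gneq\frac{b\theta}{1+m\theta_{[\fL_1,\lambda_T,\e a]}},
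\]
and Theorem \ref{th2.1}(b) gives $\lambda_T>\varphi_\e(\lambda_T,\mu)$.

(b) Consider on $\sK_\e$ the function
\[
f(w):=\operatorname{sign}\big(\|w\|-\e^{-1/2}\big)\,
\max\{\Lambda_\e(w)-\lambda_0,0\}.
\]
It is continuous because, by \eqref{5.1}, the second factor vanishes where the
first one jumps. It satisfies $f(0)=-(\Phi(\mu)-\lambda_0)$. It is unbounded
above, since $\Lambda_\e$ is unbounded above on $\sK_\e$ but bounded where
$\|w\|\leq\e^{-1/2}$. As $\sK_\e$ is connected, for each
$\lambda\in[\lambda^*,\Phi(\mu))$ there are $w_\pm\in\sK_\e$ with
$f(w_\pm)=\pm(\lambda-\lambda_0)$. In other words,
\[
\Lambda_\e(w_\pm)=\lambda,\qquad\|w_-\|<\e^{-1/2}<\|w_+\|.
\]
Moreover, $w_-\neq0$ because $\lambda\neq\Phi(\mu)$. The required states are
$J_\e(w_\pm)$.

(c) Let $\omega$ be as in Theorem \ref{th3.1}(b). By \eqref{5.2}, the analytic
function $s\mapsto\Lambda_\e(\omega(s))$ has a negative derivative at $s=0$.
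For small $\delta$, it therefore maps $(-\delta,\delta)$ onto an open interval
$I\ni\Phi(\mu)$, with a decreasing analytic inverse $s(\lambda)$. The assertion
holds in the neighborhood $\{(\lambda,w,v):w\in U_\delta\}$, with
$w_\lambda=\omega(s(\lambda))$ and $v_\lambda=\cV_\e(w_\lambda)$.
\end{proof}

\begin{remark}
Our notation differs from that of \cite{LGMH24} in two respects. First,
$\varphi_0(\mu)$ is defined there with $1-\chi_{\mathrm{int\,supp}\,m}$ in
place of $\chi$, under the assumption that $m^{-1}(0)\subset\Omega$ is the
closure of its interior, a $\mathcal C^2$ open set. The two functions then
agree in $\Omega$. We have not needed that assumption.

Second, $\varphi_\e(\lambda,\mu)$ is written there as $\varphi_\e(\mu)$. As it
is non-increasing in $\lambda$, Part (a) gives
$\varphi_\e(\lambda,\mu)<\lambda_T$ for all $\lambda\geq\lambda_T$. Hence any
solution of $\lambda=\varphi_\e(\lambda,\mu)$ is smaller than $\lambda_T$, and
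the bound $\varphi_\e(\mu)<\lambda_T$ also holds if $\varphi_\e(\mu)$ is read
as the curve defined by this implicit equation.
\end{remark}

\begin{remark}
The component $\sC_\e^+$ does not depend on $\lambda^*$, and
$\varphi_\e(\lambda,\mu)\geq\varphi_0(\mu)$. So Part (a) shows that
$\lambda_T\to\varphi_0(\mu)$ as $\e\downarrow0$. The longer route of
\cite{LGMH24} also yields results on the limiting problem $\e=0$ and on the
instability of the small solutions. These are not part of Theorem \ref{th5.1},
and we do not reprove them.
\end{remark}

\section{An example with constant coefficients}
\label{sec6}

The mechanism of the proof can be seen in the example of
\cite[Section 6]{LGMH24}. Let $a,b,c,d$ be positive constants, $m=1$,
$c_\kappa=0$, $\beta_\kappa=0$ and $\Gamma_0^\kappa=\emptyset$. Then
$\theta=\mu/d$, $\varphi_0(\mu)=0$ and $\Phi(\mu)=b\mu/d$. Every constant
$w\geq0$ belongs to $\sK_\e$, and
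\[
\Lambda_\e(w)=\e aw+\frac{b}{d(1+w)}\Big(\mu+\frac{\e cw}{1+w}\Big).
\]
This function equals $b\mu/d$ at $w=0$, is $O(\e^{1/2})$ at $w=\e^{-1/2}$, and
tends to $+\infty$ with $w$. In the general case the connected set $\sK_\e$
takes the place of the half-line of constants, and Theorem \ref{th4.1} takes
the place of the evaluation at $\e^{-1/2}$.

\end{document}
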